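\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,mathpazo,amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcounter{open}
\newenvironment{open}{\refstepcounter{open}\begin{tcolorbox}[colback=gray!10,colframe=black]\textbf{Open Question \theopen:}}{\end{tcolorbox}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}

\title{Fair Every Day and Fair Overall:\\ Temporal Fair Division with at Most $n-1$ Exceptional Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In temporal fair division, $n$ agents with additive valuations divide a new set of indivisible goods on each of several days. The main question left open by Cookson, Ebadian, and Shah is whether envy-freeness up to one good (EF1) can hold within every day and over the whole horizon at once. The best general guarantee so far allows envy of $O(n)$ goods on both scales.

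We prove that both requirements can be met with at most $n-1$ exceptional goods in total, however many days and goods there are. Every instance has a complete allocation that is EF1 overall and in which setting aside at most $n-1$ goods, no two from the same agent, makes every day EF1 in the stochastic-dominance sense (SD-EF1) while keeping EF1 overall. In particular, SD-EF2 per day and EF1 overall can always be achieved with every good allocated. The same holds for chores. The proof is a fixed-point argument in which the goods vote for their recipients. We also answer two further questions of the same authors: with identical days, SD-EF1 per day and SD-EF1 overall are compatible, and with identical orderings, EF1 up to each day can be impossible.
\end{abstract}

\section{Introduction}\label{sec:intro}

When a single set of indivisible goods is divided among agents with additive valuations, envy can always be limited to one good~\citep{LMMS04,Budish11}. It is enough to let the agents pick in turns. But a food bank divides a new delivery every day, and its recipients judge each delivery as well as the year's total. A school district faces the same problem when it wants to be fair to its schools both within each subject and across all subjects. Treating the days separately lets envy pile up, and pooling them can make a single day arbitrarily unfair.

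\citet{CES25} formalized this as \emph{temporal fair division}. A set of goods $M_t$ is divided on day $t\in\set{1,\ldots,k}$, and all valuations are known in advance. A fairness notion can be required \emph{per day}, \emph{overall}, or \emph{up to each day}. They showed that envy-freeness up to one good (EF1) overall is compatible with its ordinal strengthening SD-EF1 per day if there are two agents, or if all agents rank the goods in the same way. For general instances, their overall guarantee is proportionality up to one good (PROP1), which places no bound on envy. Their main open question asks whether it can be raised to EF1.

Recently, \citet{MS26} obtained envy-freeness up to $O(n)$ goods on both scales, where $n$ is the number of agents. This leaves a basic issue unresolved.
\begin{quote}
\emph{If we insist on fairness both per day and overall, must the envy grow with the number of agents?}
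\end{quote}

\subsection{Our Results \& Techniques}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
 & Per day & Overall & Unallocated goods\\
\hline
\multicolumn{4}{|l|}{\textbf{General Setting}}\\
\hline
\citet{CES25} & SD-EF1 & PROP1 & none\\
\citet{MS26} & EF$c$, $c=O(n)$ & EF$c$, $c=O(n)$ & none\\
Theorem~\ref{thm:main}(a) & \textbf{SD-EF2} & \textbf{EF1} & none\\
Theorem~\ref{thm:main}(b) & \textbf{SD-EF1} & \textbf{EF1} & at most $n-1$\\
\hline
\multicolumn{4}{|l|}{\textbf{Identical Days}}\\
\hline
\citet{CES25} & SD-EF1 & SD-PROP1 & none\\
Theorem~\ref{thm:days} & \textbf{SD-EF1} & \textbf{SD-EF1} & none\\
\hline
\end{tabular}
\caption{Simultaneous guarantees for $n$ agents with arbitrary additive valuations. The last column counts goods over the whole horizon.}
\label{tab:results}
\end{table}

We show that the envy need not grow. In Section~\ref{sec:general}, we prove that every instance has an allocation that is EF1 overall and SD-EF2 per day (Theorem~\ref{thm:main}). Moreover, every violation of SD-EF1 per day is due to one of at most $n-1$ exceptional goods, which belong to different agents. If these goods are donated, or are postponed to one additional day, then SD-EF1 per day and EF1 overall both hold exactly. We do not know whether the exceptional goods can be avoided, so the question of \citet{CES25} remains open in its literal form.

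Our starting point is to give each agent a weight and to allocate every day by a sequence of maximum-weight matchings. This is SD-EF1 per day for any weights, and dual prices bound the overall envy. One would like to choose weights at which all bundles have the same price. The difficulty is that the matchings jump as the weights move. A single tie can change every agent's bundle, and $n-1$ ties can occur together.

We avoid rounding these ties by letting the goods choose. We triangulate the space of weights and dual variables, and let each vertex be owned by a good, which votes there for a position in some agent's bundle. To have enough owners, we add $n-1$ worthless \emph{jokers}. At a fixed point every position receives a vote, so there are exactly $n-1$ surplus votes. A counting argument shows that they go to different agents. Each agent therefore has at most one position to round, and she can round it without affecting anyone else's bundle.

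In Sections~\ref{sec:orderings} and~\ref{sec:days}, we give short answers to two other questions of \citet{CES25}. Identical orderings do not guarantee EF1 up to each day (Theorem~\ref{thm:orderings}), and identical days do guarantee SD-EF1 per day together with SD-EF1 overall (Theorem~\ref{thm:days}). Section~\ref{sec:chores} extends the main theorem to chores. Table~\ref{tab:results} compares our guarantees with earlier ones.

\subsection{Related Work}

\paragraph{Temporal fair division.} EF1 up to each day is achievable for two agents but not for three~\citep{HPPZ19}. \citet{ELLNT25} study its complexity and its special cases. \citet{Chen26} obtains PROP1 up to each day, and \citet{Chen26} and \citet{Teh26} rule out EF1 up to each day for chores. The result closest to ours is Lemma~4.4 of \citet{MS26}, which yields the $O(n)$ bound in Table~\ref{tab:results}. They also use it to get envy-freeness up to $O(n\log^2|M|)$ goods up to each day, where $M$ is the set of all goods. The case of identical days is studied by \citet{ILNN24} and \citet{AS26}.

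\paragraph{Constrained fair division.} \citet{BB18} find an EF1 allocation in which each day is split evenly in number. Their algorithm passes bundles along envy cycles, which preserves cardinalities but can destroy fairness within a day. Leaving fewer than $n$ goods unallocated is a familiar relaxation from the study of EFX~\citep{CKMS21}.

\paragraph{Fixed points and matchings.} The search for envy-free welfare weights goes back to \citet{Varian74}. For indivisible items, it has recently been combined with prices by \citet{Mahara26}, \citet{BV25}, and \citet{CSV26}. Under category constraints, \citet{IM25} use it to find a Pareto-optimal allocation in which any one agent can be made envy-free by reallocating at most $n(n-1)$ items. \citet{BDNSV20} showed that iterated maximum-weight matchings give EF1 allocations whose envy can be removed by payments. Triangulations whose vertices have owners come from the method of Simmons and Su~\citep{Su99}, which \citet{Bilo22} adapted to indivisible goods. In those works the owners are the agents, whereas ours are the goods.

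\section{Preliminaries}\label{sec:prelim}

\subsection{Model}

Write $[r]=\set{1,\ldots,r}$. An instance consists of agents $N=[n]$ with $n\ge2$, a finite set of items $M$ partitioned into days $M_1,\ldots,M_k$, and an additive valuation $v_i$ for each agent $i$. Unless we say otherwise, the items are \emph{goods}, meaning that $v_i(g)\ge0$ for all $i$ and $g$. A \emph{dummy} is an artificial item of value $0$ to everyone.

A \emph{partial allocation} $A=(A_1,\ldots,A_n)$ is a tuple of disjoint bundles. It is an \emph{allocation} if the bundles cover $M$. We write $A\setminus E$ for $(A_1\setminus E,\ldots,A_n\setminus E)$. An instance has \emph{identical orderings} if all $v_i$ induce the same weak order on $M$. It has \emph{identical days} if each $M_t$ consists of one copy of every good of $M_1$, with copies valued alike.

\subsection{Fairness Desiderata}

\begin{definition}[EF$c$]
A partial allocation $A$ is \emph{envy-free up to $c$ goods} if for all $i,j\in N$ there is $Z\subseteq A_j$ with $|Z|\le c$ and $v_i(A_i)\ge v_i(A_j\setminus Z)$.
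\end{definition}

\begin{definition}[SD-EF$c$]
A partial allocation $A$ is \emph{SD-EF$c$} if for all $i,j\in N$ and $\theta\in\R$,
\[
|\set{g\in A_i: v_i(g)\ge\theta}|\ \ge\ |\set{g\in A_j: v_i(g)\ge\theta}|-c .
\]
\end{definition}

Equivalently, $A_i$ stochastically dominates what remains of $A_j$ after agent $i$'s $c$ favorite goods in it are removed. Hence SD-EF$c$ implies EF$c$.

In our existence results, \emph{we may assume that all goods have strictly positive values}. Indeed, add the same small $\zeta>0$ to every $v_i(g)$, and call the result $v'_i$. The orderings do not change. Since there are finitely many bundles, $v'_i(X)\ge v'_i(Y)$ implies $v_i(X)\ge v_i(Y)$ when $\zeta$ is small enough.

We obtain SD-EF1 through the usual property of picking in rounds.

\begin{definition}[Layered]
A partial allocation $X$ is \emph{layered} if all bundles have the same size $R$ and can be listed as $X_i=\set{x_{i,1},\ldots,x_{i,R}}$ so that $v_i(x_{i,r})\ge v_i(x_{j,r'})$ for all $i,j\in N$ and $r<r'$.
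\end{definition}

\begin{proposition}\label{prop:layered}
If $X$ is a layered partial allocation of dummies and of goods with strictly positive values, then deleting the dummies leaves an SD-EF1 partial allocation.
\end{proposition}
\begin{proof}
It suffices to check thresholds $\theta>0$, and these never count a dummy. If $r\ge2$ and $v_i(x_{j,r})\ge\theta$, then $v_i(x_{i,r-1})\ge\theta$. This matches every counted good of $X_j$, except possibly $x_{j,1}$, to a distinct counted good of $X_i$.
\end{proof}

\subsection{Temporal Fairness}

Following \citet{CES25}, a partial allocation has a property \emph{per day} if its restriction to each $M_t$ has it, and \emph{overall} if it has the property itself. It has the property \emph{up to each day} if its restriction to each $M_1\cup\cdots\cup M_t$ has it.

\section{General Preferences}\label{sec:general}

Our main result places no restriction on the agents or the days.

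\begin{theorem}\label{thm:main}
For every temporal fair division instance, there are an allocation $A$ and a set $E$ of at most $n-1$ goods, at most one from each bundle, such that
\begin{enumerate}
\item[(a)] $A$ is SD-EF2 per day and EF1 overall, and
\item[(b)] $A\setminus E$ is SD-EF1 per day and EF1 overall.
\end{enumerate}
In particular, $A$ itself is SD-EF1 on all but at most $n-1$ days.
\end{theorem}

We derive the theorem from the following lemma, which allows values of either sign.

\begin{lemma}[Pairing Lemma]\label{lem:pairing}
Let the valuations be additive with arbitrary real values. After adding dummies to the days, there are an allocation $A$, an agent $i_0$, and two distinct items $g_i^+,g_i^-\in A_i$ for each $i\ne i_0$ with the following properties. Put
\[
A_i^+=A_i\setminus\set{g_i^-},\qquad A_i^-=A_i\setminus\set{g_i^+}\qquad(i\ne i_0),
\]
and $A_{i_0}^+=A_{i_0}^-=A_{i_0}$. Then
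\begin{enumerate}
\item[(i)] $A^+$ and $A^-$ are both layered per day;
\item[(ii)] $v_i(A_i^+)\ge v_i(A_j^-)$ for all $i\ne j$;
\item[(iii)] for each day $t$, the agents can be ordered so that no agent envies an earlier one in the restriction of $A^+$ to day $t$.
\end{enumerate}
\end{lemma}

The proof has three steps. We first set up a market, then let the items vote in it, and finally find a point at which the votes are balanced.

\paragraph{Slots and jokers.} Scale the values so that $|v_i(g)|\le1$. Add dummies to $M_t$ until $|M_t|=nR_t$ for a positive integer $R_t$. Put $K=\sum_tR_t$ and $m=nK$. A \emph{slot} is a triple $s=(i,t,r)$ with $i\in N$, $t\in[k]$, and $r\in[R_t]$. It stands for agent $i$'s position in round $r$ of day $t$. The set $S$ of slots has size $m$, each agent has $K$ slots, and day $t$ has $|M_t|$ slots.

Add $n-1$ further dummies, called \emph{jokers}, which belong to no day for now. The resulting set $I$ has $m+n-1$ items. Choose $\gamma\in(0,1]$ such that
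\begin{equation}\label{eq:gap}
v_i(X)>v_i(Y)\ \Longrightarrow\ v_i(X)-v_i(Y)\ge\gamma\qquad\text{for all } i\in N \text{ and } X,Y\subseteq I,
\end{equation}
and define
\[
\eta=\frac{\gamma}{4K},\qquad \eps=\frac{\eta}{8n},\qquad \delta=\frac{\eps\eta}{4},\qquad \xi=\frac{\delta^K}{4},\qquad c_r=\delta^{r-1}\quad(r\in[K]).
\]
Note that $c_r\le1$ and $4\xi/c_r\le\delta$.

A state of the market consists of a \emph{weight} $\lambda_i$ for each agent and a \emph{bid} $b_s$ for each slot. The set of states is
\[
\Omega=\Big\{(\lambda,b)\in\R^N\times\R^S:\ \lambda_i\ge\eps\ \ \forall i,\quad \sum_i\lambda_i=1,\quad b_s\ge0\ \ \forall s,\quad \sum_sb_s=4m\Big\}.
\]
This polytope has dimension $(n-1)+(m-1)=|I|-1$. At the state $x=(\lambda,b)$, item $g$ gives slot $s=(i,t,r)$ the score
\[
u_x(g,s)=\begin{cases} b_s+2+c_r\lambda_iv_i(g)&\text{if }g\in M_t,\\ b_s&\text{otherwise.}\end{cases}
\]
Every score lies in $[b_s,b_s+3]$, and some bid is at least $4$. Hence \emph{a slot with bid $0$ never has the highest score}.

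\paragraph{Letting the items vote.} Take a triangulation of $\Omega$ in which any two points of a simplex differ by at most $\xi$ in every coordinate, and let $\mathcal T$ be its barycentric subdivision. Each vertex of $\mathcal T$ is the barycenter of a face of some dimension $d\in\set{0,\ldots,|I|-1}$. Number the items from $0$ to $|I|-1$, and let item $d$ \emph{own} this vertex. Then every full-dimensional simplex of $\mathcal T$ has exactly one vertex owned by each item.

At each vertex $z=(\lambda^z,b^z)$, the owner $g$ \emph{votes} for one slot $s=(i,t,r)$ that maximizes $u_z(g,s)$. She also \emph{quotes} the number
\[
q(z)=\lambda^z_i\big(v_i(g)+\eta\big)+b^z_s/c_r .
\]
The votes and quotes are now fixed once and for all.

Consider a full-dimensional simplex $\sigma\in\mathcal T$. We say that an item \emph{lies in} the slot for which it votes at its vertex of $\sigma$, and we write $q(g)$ for its quote there. Let $A_i$ be the set of items that lie in agent $i$'s slots. Thus $\sigma$ determines a partition $A$ of $I$. Call $\sigma$ \emph{filled} if every slot contains at least one item. Given a point $x=(\lambda,b)\in\sigma$, define the \emph{price} of an item $g$ in slot $s=(i,t,r)$ as
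\[
p(g)=\lambda_iv_i(g)+b_s/c_r .
\]
Since $x$ is within $\xi$ of the vertex of $g$ in every coordinate,
\begin{equation}\label{eq:quote}
|q(g)-p(g)-\eta\lambda_i|\ \le\ 2\xi+\xi/c_r\ \le\ \delta .
\end{equation}

\begin{lemma}\label{lem:filled}
Let $\sigma$ be filled and let $x=(\lambda,b)\in\sigma$. Then every item of $M_t$ lies in a slot of day $t$. Moreover, if $g$ lies in $(i,t,r)$ and $h$ lies in $(j,t,r')$, then
\begin{align}
v_i(h)&\le v_i(g)&&\text{if }r<r',\label{eq:order}\\
\lambda_i\big(v_i(h)-v_i(g)\big)&\le p(h)-p(g)+\delta&&\text{if }r=r'.\label{eq:price}
\end{align}
\end{lemma}
\begin{proof}
Each score varies by at most $2\xi$ over $\sigma$. So every item lies in a slot whose score at $x$ is within $4\xi$ of her highest score at $x$.

Suppose that $g\in M_t$ lies in a slot $s'$ of another day. All $|M_t|$ slots of day $t$ are occupied, so one of them, say $s$, contains an item $h\notin M_t$. The vote of $g$ gives $b_{s'}\ge b_s+1-4\xi$, and the vote of $h$ gives $b_s\ge b_{s'}-4\xi$. Together they give $8\xi\ge1$, which is false.

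Now let $g$ lie in $s=(i,t,r)$ and $h$ in $s'=(j,t,r')$. Each of these items either belongs to $M_t$ or is a joker, which has value $0$. In both cases, their votes give
\begin{align*}
b_{s'}+c_{r'}\lambda_jv_j(h)&\ge b_s+c_r\lambda_iv_i(h)-4\xi,\\
b_s+c_r\lambda_iv_i(g)&\ge b_{s'}+c_{r'}\lambda_jv_j(g)-4\xi.
\end{align*}
If $r=r'$, dividing the first inequality by $c_r$ gives \eqref{eq:price}. If $r<r'$, adding the two and dividing by $c_r$ gives
\[
\lambda_i\big(v_i(h)-v_i(g)\big)\ \le\ \frac{c_{r'}}{c_r}\lambda_j\big(v_j(h)-v_j(g)\big)+\frac{8\xi}{c_r}\ \le\ 2\delta+2\delta\ =\ \eps\eta .
\]
Thus $v_i(h)-v_i(g)\le\eta<\gamma$, and \eqref{eq:order} follows from \eqref{eq:gap}.
\end{proof}

Inequality \eqref{eq:order} will give fairness per day. For fairness overall, we sum \eqref{eq:price} over all rounds of all days. A \emph{selection} for $\sigma$ is a function $w:I\to\R_{\ge0}$ that sums to $1$ over the items in each slot. Write
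\[
v_i^w(A_j)=\sum_{g\in A_j}w(g)v_i(g),\qquad q^w(A_j)=\sum_{g\in A_j}w(g)q(g).
\]

\begin{lemma}\label{lem:envy}
Let $\sigma$ be filled, let $(\lambda,b)\in\sigma$, and let $w$ be a selection. For all $i\ne j$,
\[
\lambda_i\big(v_i^w(A_j)-v_i^w(A_i)\big)\ \le\ q^w(A_j)-q^w(A_i)+K\big(\eta(\lambda_i-\lambda_j)+3\delta\big).
\]
\end{lemma}
\begin{proof}
For $g$ in slot $(i,t,r)$ and $h$ in slot $(j,t,r)$, inequalities \eqref{eq:quote} and \eqref{eq:price} give
\[
\lambda_i\big(v_i(h)-v_i(g)\big)\le q(h)-q(g)+\eta(\lambda_i-\lambda_j)+3\delta .
\]
Multiply by $w(g)w(h)$ and sum over all $g$ and $h$ in these two slots. Then sum over the $K$ pairs $(t,r)$.
\end{proof}

\paragraph{Balancing the votes.} Let $x$ be a point of a full-dimensional simplex $\sigma$. For each item $g$, let $y(g)$ be $m$ times the barycentric coordinate of $x$ at the vertex owned by $g$. Define
\[
Y_s(x)=\sum_{g\text{ lies in }s}y(g),\qquad Q_i(x)=\sum_{g\in A_i}y(g)q(g).
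\]
Each of these functions is the linear interpolation of values that are fixed at the vertices of $\mathcal T$. So they do not depend on the choice of $\sigma\ni x$, and they are continuous on $\Omega$. Also, $\sum_sY_s(x)=m$.

We will make the numbers $Q_i$ equal up to small generic offsets. Let $\Sigma$ be the finite set of all sums $\sum_{z\in W}q(z)$, where $W$ ranges over sets of vertices of $\mathcal T$. Choose $o_1,\ldots,o_n\in[0,\delta]$ such that
\begin{equation}\label{eq:generic}
a+o_i\ne a'+o_j\qquad\text{for all }a,a'\in\Sigma\text{ and }i\ne j.
\end{equation}
This is possible because \eqref{eq:generic} excludes only finitely many hyperplanes. Put $F_i(x)=Q_i(x)+o_i$.

\begin{lemma}\label{lem:fixed}
There is a point $x\in\Omega$ with $Y_s(x)=1$ for all $s\in S$ and $F_1(x)=\cdots=F_n(x)$.
\end{lemma}
\begin{proof}
Let $G=(F,Y):\Omega\to\R^N\times\R^S$, and let $\pi$ be the Euclidean projection onto $\Omega$. By Brouwer's theorem, the map $x\mapsto\pi(x-G(x))$ has a fixed point $x=(\lambda,b)$. This point satisfies $\langle G(x),x'-x\rangle\ge0$ for all $x'\in\Omega$. Taking $x'$ to shift a little mass between two bids, or between two weights, we obtain
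\begin{equation}\label{eq:vi}
b_s>0\ \Longrightarrow\ Y_s(x)=\min_{s'}Y_{s'}(x),\qquad\quad \lambda_j>\eps\ \Longrightarrow\ F_j(x)=\min_iF_i(x).
\end{equation}
Let $\sigma$ be a full-dimensional simplex containing $x$.

The numbers $Y_s(x)$ have average $1$, so $Y_s(x)\le1$ whenever $b_s>0$. If $b_s=0$, then slot $s$ has bid $0$ at every vertex of $\sigma$ at which $x$ has a positive barycentric coordinate. There is no vote for $s$ at such a vertex, so $Y_s(x)=0$. Thus every $Y_s(x)$ is at most $1$, and hence all of them equal $1$. In particular, $\sigma$ is filled and $y$ is a selection.

Suppose that $\lambda_i=\eps$ for some $i$. Choose $j$ with $\lambda_j\ge1/n>\eps$. By \eqref{eq:vi}, we have $Q_j(x)-Q_i(x)\le o_i-o_j\le\delta$. Also, $\eta(\lambda_i-\lambda_j)\le-\eta/(2n)=-4\eps$. Since $|v_i^y(A_i)|$ and $|v_i^y(A_j)|$ are at most $K$, Lemma~\ref{lem:envy} with $w=y$ gives
\[
-2K\eps\ \le\ \delta+K(-4\eps+3\delta)\ \le\ K(-4\eps+4\delta)\ \le\ -3K\eps,
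\]
a contradiction. So all weights exceed $\eps$, and \eqref{eq:vi} shows that all $F_i(x)$ are equal.
\end{proof}

From now on, fix such a point $x=(\lambda,b)$, a full-dimensional simplex $\sigma$ containing it, and the partition $A$ determined by $\sigma$. There are $n-1$ more items than slots. The offsets force this surplus to be spread out.

\begin{lemma}\label{lem:count}
One agent $i_0$ has exactly one item in each of her slots. Every other agent has two items in one of her slots and exactly one item in each of the others.
\end{lemma}
\begin{proof}
Since $\sigma$ is filled, $|A_i|\ge K$ for all $i$. If $|A_i|=K$, then each item $g\in A_i$ is alone in its slot, so $y(g)=1$ and $Q_i(x)\in\Sigma$. All $F_i(x)$ are equal, so by \eqref{eq:generic} this happens for at most one agent. Hence at least $n-1$ agents have $K+1$ or more items. There are only $nK+n-1$ items, so exactly $n-1$ agents have $K+1$ items and the remaining agent has $K$.
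\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairing}]
Add each joker to the day of the slot in which it lies. By Lemma~\ref{lem:filled}, every item now lies in a slot of its own day. For $i\ne i_0$, let $g_i^+$ and $g_i^-$ be the two items that share a slot of agent $i$, named so that $q(g_i^+)\ge q(g_i^-)$. Both $A^+$ and $A^-$ keep exactly one item in every slot, so (i) follows from \eqref{eq:order}.

For (ii), fix $i\ne j$. Let $w$ be the selection that equals the indicator of $A_i^+$ on $A_i$, the indicator of $A_j^-$ on $A_j$, and $y$ elsewhere. It picks an item with the highest quote in each slot of $i$, and one with the lowest quote in each slot of $j$. Therefore
\[
q^w(A_j)-q^w(A_i)\ \le\ Q_j(x)-Q_i(x)\ =\ o_i-o_j\ \le\ \delta .
\]
By Lemma~\ref{lem:envy},
\[
\lambda_i\big(v_i(A_j^-)-v_i(A_i^+)\big)\ \le\ K(\eta\lambda_i+4\delta)\ =\ K\eta(\lambda_i+\eps)\ \le\ 2K\eta\lambda_i\ =\ \lambda_i\gamma/2 .
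\]
Now (ii) follows from \eqref{eq:gap}.

For (iii), let $X$ be the restriction of $A^+$ to day $t$, and let $p(X_i)$ be the total price of $X_i$. Summing \eqref{eq:price} over the rounds of day $t$ gives
\[
\lambda_i\big(v_i(X_j)-v_i(X_i)\big)\le p(X_j)-p(X_i)+K\delta .
\]
If $i$ envies $j$ in $X$, the left side is at least $\eps\gamma>K\delta$, so $p(X_j)>p(X_i)$. It suffices to order the agents by nondecreasing $p(X_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that all goods have positive values. Apply Lemma~\ref{lem:pairing}, and delete the dummies from $A$, $A^+$, and $A^-$. Let $E$ consist of the items $g_i^-$ that are not dummies, so that $A\setminus E=A^+$.

By (i) and Proposition~\ref{prop:layered}, $A^+$ is SD-EF1 per day. Putting $E$ back adds at most one good to each bundle, so $A$ is SD-EF2 per day. For $i\ne j$, property (ii) gives
\[
v_i(A_i)\ \ge\ v_i(A_i^+)\ \ge\ v_i(A_j^-)\ \ge\ v_i(A_j^+\cap A_j^-).
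\]
The bundle $A_j^-$ omits at most one good of $A_j$, and $A_j^+\cap A_j^-$ omits at most one good of $A_j^+$. Hence both $A$ and $A^+$ are EF1 overall.
\end{proof}

The exceptional goods need not be wasted. One option is to deliver them later.

\begin{corollary}\label{cor:postpone}
In every instance, at most $n-1$ goods can be postponed to a new day $k+1$ so that the resulting instance has an allocation that is SD-EF1 per day and EF1 overall.
\end{corollary}
\begin{proof}
Postpone $E$ and use the allocation $A$ of Theorem~\ref{thm:main}. On day $k+1$, every agent receives at most one good, which is SD-EF1.
\end{proof}

Another option keeps every good on its own day and keeps EF1 per day exact. The cost then appears in the overall guarantee, measured by the number of hidden goods as in \citet{HSVWX20}. Even with a single day, $n-1$ hidden goods can be necessary, as $n-1$ identical goods show.

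\begin{corollary}\label{cor:hidden}
Every instance has an allocation $C$ that is EF1 per day and a set $H$ of at most $2(n-1)$ goods such that $v_i(C_i)\ge v_i(C_j\setminus H)$ for all $i,j\in N$.
\end{corollary}
\begin{proof}
Start from $A^+$ as in the proof of Theorem~\ref{thm:main}. On day $t$, let the agents pick favorite goods from $E\cap M_t$, one each, in the order given by (iii). Since $|E|<n$, this allocates all goods. Call the result $C$.

Consider agents $i$ and $j$ on day $t$. If $j$ is earlier than $i$, then $i$ does not envy $j$ once any new good of $j$ is removed. If $j$ is later, then $i$ values her own addition at least as much as that of $j$, so EF1 is preserved. Thus $C$ is EF1 per day.

Let $H$ consist of all $g_j^+$ and $g_j^-$ that are not dummies. Then $C_i\supseteq A_i^+$ and $C_j\setminus H\subseteq A_j^-$, so the claim follows from (ii).
\end{proof}

\section{Identical Orderings}\label{sec:orderings}

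Open Question~3 of \citet{CES25} asks whether EF1 up to each day can be guaranteed under identical orderings or under identical days. We show that identical orderings do not suffice.

\begin{theorem}\label{thm:orderings}
There is an instance with three agents and identical orderings in which no allocation is EF1 up to each day.
\end{theorem}

We use Theorem~4.2 of \citet{HPPZ19}: there are three additive valuations $w_1,w_2,w_3$ over goods $g_1,\ldots,g_T$, which arrive one per day, such that no allocation is EF1 up to each day. We pad this instance with goods of nearly equal value, an idea that \citet{Teh26} uses for chores. Increasing offsets then align the orderings.

\begin{proof}
Each of the finitely many allocations of $g_1,\ldots,g_T$ violates EF1 by a strict inequality. So after a small perturbation and scaling, we may assume that $0<w_i(g_t)<1$. Let $L=3T(T+1)$. Replace $g_t$ by a block of three goods $a_t,a'_t,a''_t$, which arrive in this order, one per day, with
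\[
v_i(a_t)=L+t+w_i(g_t),\qquad v_i(a'_t)=v_i(a''_t)=L+t .
\]
The orderings are identical: every agent prefers later blocks, ranks $a_t$ first within its block, and is indifferent between $a'_t$ and $a''_t$.

Suppose that some allocation is EF1 up to each day. A bundle of $\ell<3T$ goods is worth at most $\ell(L+T+1)<(\ell+1)L$, which is less than any bundle of $\ell+1$ goods. So bundle sizes never differ by more than one. It follows that every agent receives exactly one good from each block.

In the original instance, give $g_t$ to the recipient $j$ of $a_t$. When $a_t$ arrives, it is everyone's most valuable good so far. EF1 on that day therefore implies that nobody envies $j$ after block $t-1$. The terms $L+t'$ for $t'<t$ contribute equally to all bundles. Hence, in the original instance, nobody envies $j$ just before she receives $g_t$. Giving each good to an unenvied agent maintains EF1, which contradicts the choice of the instance.
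\end{proof}

The prefixes of a sequence form a laminar family. So identical orderings also fail to guarantee the Laminar EF1 property of \citet{CES25}.

\section{Identical Days}\label{sec:days}

With identical days, no exceptional goods are needed and the overall guarantee can be made ordinal. This answers Open Question~2 of \citet{CES25}. The argument is a discrete analogue of the decomposition of the probabilistic serial rule by \citet{Aziz20}.

\begin{theorem}\label{thm:days}
With identical days, an allocation that is SD-EF1 per day and SD-EF1 overall always exists, and one can be found in polynomial time.
\end{theorem}
\begin{proof}
Only the orderings matter, so we may add $1$ to all values to make them positive. Pad the days with dummies so that each day has one copy of each of $nR$ types of items. Run round robin on all $nRk$ items. Split its $Rk$ rounds into $R$ consecutive phases of $k$ rounds each.

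Build a bipartite multigraph with the pairs $(i,r)\in N\times[R]$ on one side and the types on the other. For each pick of agent $i$ in phase $r$, join $(i,r)$ to the type picked. This multigraph is $k$-regular. By K\"onig's theorem it splits into $k$ perfect matchings, which can be found in polynomial time. If the $t$-th matching joins $(i,r)$ to a type, give the day-$t$ copy of that type to agent $i$.

An agent weakly prefers each of her picks to every later pick, so the allocation is layered per day. Every agent receives the same multiset of types as in round robin, so it is also layered overall. Proposition~\ref{prop:layered} completes the proof.
\end{proof}

\section{Beyond Goods}\label{sec:chores}

Suppose that the items are \emph{chores}, so that $v_i(g)\le0$ for all $i$ and $g$. Here EF1 means that any envy disappears after at most one chore is removed from the envious agent's own bundle. SD-EF$c$ means that for all $i,j\in N$ and $\theta\in\R$,
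\[
|\set{g\in A_i:v_i(g)\le\theta}|\ \le\ |\set{g\in A_j:v_i(g)\le\theta}|+c .
\]

\begin{theorem}\label{thm:chores}
Theorem~\ref{thm:main} also holds for chores.
\end{theorem}
\begin{proof}
By subtracting a small $\zeta>0$ from every value, we may assume that all values are strictly negative. Then it suffices to check thresholds $\theta<0$, which never count a dummy. In a layered partial allocation, $v_i(x_{i,r})\le\theta$ implies $v_i(x_{j,r+1})\le\theta$ for every $r<R$. So Proposition~\ref{prop:layered} holds for such chores as well.

Apply Lemma~\ref{lem:pairing} and delete the dummies. This time, let $E$ consist of the items $g_i^+$ that are not dummies, so that $A\setminus E=A^-$. By (i), $A^-$ is SD-EF1 per day, and hence $A$ is SD-EF2 per day. By (ii), for $i\ne j$,
\[
v_i(A_i^+\cap A_i^-)\ \ge\ v_i(A_i^+)\ \ge\ v_i(A_j^-)\ \ge\ v_i(A_j).
\]
The bundle $A_i^+$ omits at most one chore of $A_i$, and $A_i^+\cap A_i^-$ omits at most one chore of $A_i^-$. So $A$ and $A^-$ are both EF1 overall.
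\end{proof}

\section{Discussion}\label{sec:discussion}

Any conflict between SD-EF1 per day and EF1 overall is confined to fewer than $n$ goods over the whole horizon. What remains of the main question of \citet{CES25} is whether there is a conflict at all.

\begin{open}
Can the set $E$ in Theorem~\ref{thm:main} always be taken to be empty?
\end{open}

Our proof uses Brouwer's theorem on a very fine triangulation and does not give an efficient algorithm.

\begin{open}
Can an allocation that is SD-EF2 per day and EF1 overall be computed in polynomial time?
\end{open}

Finally, our argument controls two temporal scales: the rounds take care of each day, and the weights take care of the total. Fairness up to each day involves many nested scales.

\begin{open}
Is there an absolute constant $c$ such that EF$c$ up to each day can always be achieved?
\end{open}

\begin{thebibliography}{99}
\small

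\bibitem[Adams and Segal-Halevi(2026)]{AS26}
T.~Adams and E.~Segal-Halevi. Perpetually fair assignments via balanced sequences of permutations. arXiv:2602.21687, 2026.

\bibitem[Aziz(2020)]{Aziz20}
H.~Aziz. Simultaneously achieving ex-ante and ex-post fairness. In \emph{WINE}, 2020.

\bibitem[Barman and Verma(2025)]{BV25}
S.~Barman and P.~Verma. Introspectively envy-free and efficient allocation of indivisible mixed manna. arXiv:2509.18673, 2025.

\bibitem[Bil\`o et~al.(2022)]{Bilo22}
V.~Bil\`o, I.~Caragiannis, M.~Flammini, A.~Igarashi, G.~Monaco, D.~Peters, C.~Vinci, and W.~S. Zwicker. Almost envy-free allocations with connected bundles. \emph{Games and Economic Behavior}, 131, 2022.

\bibitem[Biswas and Barman(2018)]{BB18}
A.~Biswas and S.~Barman. Fair division under cardinality constraints. In \emph{IJCAI}, 2018.

\bibitem[Brustle et~al.(2020)]{BDNSV20}
J.~Brustle, J.~Dippel, V.~V. Narayan, M.~Suzuki, and A.~Vetta. One dollar each eliminates envy. In \emph{EC}, 2020.

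\bibitem[Budish(2011)]{Budish11}
E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6), 2011.

\bibitem[Chaudhury et~al.(2021)]{CKMS21}
B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 50(4), 2021.

\bibitem[Chen(2026)]{Chen26}
T.~Chen. Temporal fair division: Simultaneous guarantees for goods and chores. arXiv:2611.23782, 2026.

\bibitem[Cookson et~al.(2025)]{CES25}
B.~Cookson, S.~Ebadian, and N.~Shah. Temporal fair division. In \emph{AAAI}, 2025. arXiv:2410.23416.

\bibitem[Cookson et~al.(2026)]{CSV26}
B.~Cookson, N.~Shah, and P.~Verma. Fair and efficient balanced allocations for additive valuations. arXiv:2608.06325, 2026.

\bibitem[Elkind et~al.(2025)]{ELLNT25}
E.~Elkind, A.~Lam, M.~Latifian, T.~Y. Neoh, and N.~Teh. Temporal fair division of indivisible items. In \emph{AAMAS}, 2025.

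\bibitem[He et~al.(2019)]{HPPZ19}
J.~He, A.~D. Procaccia, A.~Psomas, and D.~Zeng. Achieving a fairer future by changing the past. In \emph{IJCAI}, 2019.

\bibitem[Hosseini et~al.(2020)]{HSVWX20}
H.~Hosseini, S.~Sikdar, R.~Vaish, H.~Wang, and L.~Xia. Fair division through information withholding. In \emph{AAAI}, 2020.

\bibitem[Igarashi et~al.(2024)]{ILNN24}
A.~Igarashi, M.~Lackner, O.~Nardi, and A.~Novaro. Repeated fair allocation of indivisible items. In \emph{AAAI}, 2024.

\bibitem[Igarashi and Meunier(2025)]{IM25}
A.~Igarashi and F.~Meunier. Fair and efficient allocation of indivisible items under category constraints. arXiv:2503.20260, 2025.

\bibitem[Lipton et~al.(2004)]{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

\bibitem[Mahara(2026)]{Mahara26}
R.~Mahara. Existence of fair and efficient allocation of indivisible chores. In \emph{SODA}, 2026.

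\bibitem[Manurangsi and Suksompong(2026)]{MS26}
P.~Manurangsi and W.~Suksompong. Two fish with one net: Temporal fair division and reconfiguration. arXiv:2611.36179, 2026.

\bibitem[Su(1999)]{Su99}
F.~E. Su. Rental harmony: Sperner's lemma in fair division. \emph{American Mathematical Monthly}, 106(10), 1999.

\bibitem[Teh(2026)]{Teh26}
N.~Teh. Closing gaps in temporal fair division for chores. arXiv:2611.25892, 2026.

\bibitem[Varian(1974)]{Varian74}
H.~R. Varian. Equity, envy, and efficiency. \emph{Journal of Economic Theory}, 9(1), 1974.

\end{thebibliography}
\end{document}
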